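\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sE}{\mathsf E}

\begin{document}

\title{The Worst Spectral Disposition in the Davis--Kahan Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_0$ and $A_1$ be self-adjoint operators whose spectra are at distance $\delta>0$ and may interlace in any way. We consider the best constant in the bound $\delta\|X\|\le c\|A_0X-XA_1\|$, which underlies the generic $\sin\Theta$ and $\sin2\Theta$ theorems. We prove that, for every unitarily invariant norm and in every finite dimension, this constant is attained when the eigenvalues are equally spaced and alternate. The reason is a convexity theorem: every matrix $[1/(x_j-y_k)]$ with real nodes and $|x_j-y_k|\ge1$ is a convex combination of matrices of the same form whose nodes fill an interval of integers, with all $x_j$ even and all $y_k$ odd. As a consequence, the optimal constant for the Schatten class $\fS_p$ is $2\pi$ divided by the girth of $\fS_p$. If one spectrum consists of $m$ points, the classical constant $\pi/2$ may be replaced by a Gauss--Legendre sum smaller than $\pi m/(2m+1)$. If one spectrum lies in two gaps of the other, the sharp constant is $\sqrt{3/2}$. Finally, the even--odd splitting of the quantum harmonic oscillator in two or more dimensions is shown to be a worst case of the $\sin2\Theta$ theorem in all symmetric norms at once.
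\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of a spectral subspace depends on the distance from its spectral set to the rest of the spectrum. It also depends on the way in which these two sets interlace, and this second dependence is the subject of the present paper.

Suppose that the spectrum of a self-adjoint operator $A$ is the union of two sets $\sigma$ and $\Sigma$ with
\begin{equation}\label{sep}
d=\dist(\sigma,\Sigma)>0 .
\end{equation}
Let $V$ be bounded and self-adjoint, let $P$ be the spectral projection of $A$ for $\sigma$, and let $Q$ be the orthogonal projection onto a reducing subspace of $A+V$. The operator angle $\Theta=\arcsin|P-Q|$ obeys a bound
\begin{equation}\label{s2in}
d\,\|\sin2\Theta\|_\Phi\le 2c\,\|V\|_\Phi
\end{equation}
in every symmetric norm $\|\cdot\|_\Phi$. Like the $\sin\Theta$ theorem, it comes from an estimate for the Sylvester equation with self-adjoint coefficients,
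\begin{equation}\label{sylin}
\delta\,\|X\|_\Phi\le c\,\|A_0X-XA_1\|_\Phi,\qquad
\delta=\dist\bigl(\spec(A_0),\spec(A_1)\bigr).
\end{equation}

Davis and Kahan \cite{DK} showed that $c=1$ is admissible if one of the two sets lies in a single gap of the other, and also, for any disposition, if the norm is the Hilbert--Schmidt one. In \cite[Section 10]{DK} they asked how good an estimate can be had when nothing but the distance is known. A full answer has two parts.
\begin{enumerate}
\item[(i)] \emph{For a given norm and given dimensions, which disposition of the spectra is the worst?}
\item[(ii)] \emph{What is the corresponding constant in \eqref{s2in} and \eqref{sylin}?}
\end{enumerate}

Bhatia, Davis, and McIntosh \cite{BDM} proved \eqref{sylin} with a universal constant, given by an extremal problem for the Fourier transform. Its value $\pi/2$ goes back to Sz.-Nagy \cite{SN}. Using equally spaced spectra of growing size, McEachin \cite{M92,M93} showed that $\pi/2$ cannot be lowered for the operator norm. He also analyzed matrices of small size \cite{M94}, and the numbers $\sqrt{3/2}$ and $(8+5\sqrt{10})/18$ that we meet below are known from his work on the $2\times2$ and $3\times3$ cases. The Fourier argument produces the same constant for all norms and dimensions. It therefore identifies a worst case only in the limit of large dimension, and only when the best constant happens to be $\pi/2$.

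Albeverio and Motovilov \cite{AM} derived from \eqref{sylin} their generic $\sin2\theta$ estimate for the maximal angle. By iterating it they proved that the perturbed and unperturbed spectral subspaces remain at an acute angle for $\|V\|\le0.454\,d$. Seelmann optimized the iteration \cite{S18} and proved \eqref{s2in} with $c=\pi/2$ for symmetrically normed ideals \cite{S14}. The bound $c\le\pi/2$ is also the one used for generic dispositions in the recent work of Baranov and Motovilov \cite{BM}.

Here we answer question (i) for all norms and all dimensions. Call a pair $(x,y)\in\R^m\times\R^n$ a \emph{ladder} if all $x_j$ are even integers, all $y_k$ are odd integers, and together they fill a set of consecutive integers. Repeated nodes are allowed. Our main result (Theorem \ref{main}) states that
\begin{equation}\label{mainin}
\operatorname{conv}\Bigl\{\Bigl[\frac1{x_j-y_k}\Bigr]\;\Big|\;\min_{j,k}|x_j-y_k|\ge1\Bigr\}
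=\operatorname{conv}\Bigl\{\Bigl[\frac1{x_j-y_k}\Bigr]\;\Big|\;(x,y)\text{ is a ladder}\Bigr\}.
\end{equation}
Thus the solution of a Sylvester equation with Hermitian coefficients is an average of solutions for equally spaced alternating spectra. The spaces, the eigenvectors, and the right-hand side stay the same, and no norm enters the statement.

For question (ii), this reduces the optimization over all spectra in a given dimension to a finite list of explicit matrices. It has the following consequences.
\begin{itemize}
\item For the Schatten norm with $1\le p<\infty$, the best constant in both \eqref{s2in} and \eqref{sylin} is $2\pi/\gamma_p$, where $\gamma_p$ is the girth of $\fS_p$.
\item If one spectrum has $m$ points and the other is arbitrary, the best constant $\kappa_m$ for the operator norm is the Schur multiplier norm of one explicit $m\times(m+1)$ matrix. It satisfies
\begin{equation}\label{chain}
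\frac\pi2-\frac{\sqrt2\,\pi}{2m+1}\le\kappa_m\le g_m<\frac{\pi m}{2m+1},
\qquad g_m:=\frac12\sum_{k=1}^m\frac{w_k}{\sqrt{1-u_k^2}},
\end{equation}
where $u_k$ and $w_k$ are the Gauss--Legendre nodes and weights on $[-1,1]$. For $m\le3$ one has $\kappa_m=g_m$.
\end{itemize}
The same method applies to a spectrum lying in $m$ gaps of the other one. For $m=2$, the first disposition not covered by Davis and Kahan, it gives the sharp constant $\sqrt{3/2}$. Our answer to (ii) stops short of closed numerical formulas in general: we do not evaluate $\gamma_p$ for $p\ne1,2$, or $\kappa_m$ for $m\ge4$. The threshold for the acute-angle property is not treated here.

The paper is arranged in the following way. Section \ref{Prel} reduces the problem to matrices. Equality \eqref{mainin} is proved in Section \ref{Conv}, by first rounding the nodes to integers at random and then closing the holes between them. Section \ref{Opt} identifies the optimal constants in the Sylvester, $\sin\Theta$, and $\sin2\Theta$ estimates. Explicit bounds are derived in Section \ref{Expl}, and Section \ref{Osc} deals with the harmonic oscillator.

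All Hilbert spaces are complex and separable. We write $\|\cdot\|$ for the operator norm, $\sE_T(\cdot)$ for the spectral measure of a self-adjoint operator $T$, and $C\circ Y$ for the entrywise product of matrices. A gap of a closed set $S\subset\R$ is a bounded or unbounded component of $\R\setminus S$. The letter $r$ always denotes an odd integer.

\section{Preliminaries}\label{Prel}

Let $\Phi$ be a norm on finitely supported real sequences that is invariant under permutations and sign changes. For a bounded operator $T$ between Hilbert spaces put
\[
\|T\|_\Phi=\sup\Phi\bigl(s(ETF)\bigr)\in[0,\infty].
\]
Here $E$ and $F$ run over orthogonal projections of finite rank, and $s(\cdot)$ is the sequence of singular values. We call $\|\cdot\|_\Phi$ a \emph{symmetric norm}. The operator norm and the Schatten norms $\|\cdot\|_p$ are examples. A symmetric norm is weakly lower semicontinuous, takes the same value on $T$, $T^*$, and $|T|$, and satisfies $\|RTS\|_\Phi\le\|R\|\,\|T\|_\Phi\|S\|$.

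\begin{definition}
Let $A_0$ and $A_1$ be self-adjoint operators on $\fH_0$ and $\fH_1$, not necessarily bounded, and let $Y\colon\fH_1\to\fH_0$ be bounded. A bounded operator $X$ is a \emph{strong solution} of
\begin{equation}\label{syl}
A_0X-XA_1=Y
\end{equation}
if it maps $\Dom(A_1)$ into $\Dom(A_0)$ and \eqref{syl} holds on $\Dom(A_1)$.
\end{definition}

We need the following known result only to pass from matrices to operators.

\begin{theorem}[{see \cite{BDM} and \cite[Theorem 3.2]{AM}}]\label{known}
If $\delta=\dist(\spec(A_0),\spec(A_1))>0$, then \eqref{syl} has exactly one strong solution, and $\delta\|X\|\le\frac\pi2\|Y\|$.
\end{theorem}

\begin{lemma}\label{reduce}
Let $S_0,S_1\subset\R$ be closed sets at a positive distance. Suppose that the solution of \eqref{syl} satisfies $\|X\|_\Phi\le K\|Y\|_\Phi$ whenever $A_0$ and $A_1$ are Hermitian matrices with $\spec(A_i)\subset S_i$. Then the same holds for all self-adjoint operators with $\spec(A_i)\subset S_i$.
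\end{lemma}

\begin{proof}
If both spectra are finite, every finite-dimensional subspace of $\fH_i$ lies in a finite-dimensional subspace reducing $A_i$. Compressing \eqref{syl} to such subspaces gives the claim.

If $A_0$ and $A_1$ are bounded, approximate them in norm by self-adjoint operators $A_i^{(k)}$ with finite spectra in $S_i$. Let $X^{(k)}$ be the corresponding solutions with the same $Y$. Then $X^{(k)}-X$ solves the $k$th equation with right-hand side $(A_0-A_0^{(k)})X-X(A_1-A_1^{(k)})$. By Theorem \ref{known}, $X^{(k)}\to X$ in norm, and lower semicontinuity applies.

In general, apply the bounded case to $\sE_{A_0}([-k,k])X\sE_{A_1}([-k,k])$ and let $k\to\infty$.
\end{proof}

For $A_0=\diag(x_j)$ and $A_1=\diag(y_k)$, the solution of \eqref{syl} is
\[
X=C(x,y)\circ Y,\qquad C(x,y):=\Bigl[\frac1{x_j-y_k}\Bigr].
\]

\begin{definition}
A pair $(x,y)\in\R^m\times\R^n$ is \emph{separated} if $|x_j-y_k|\ge1$ for all $j,k$. It is \emph{integral} if all $x_j$ are even integers and all $y_k$ are odd integers. If $(x,y)$ is a ladder, $C(x,y)$ is called a \emph{ladder matrix}.
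\end{definition}

There are only finitely many ladder matrices of a given size.

Let $z_1<\dots<z_q$ be the distinct nodes of a separated pair. Each is of exactly one type, $x$ or $y$. Put $\nu(z_1)=0$ if $z_1$ is of type $x$, and $\nu(z_1)=1$ otherwise. Let $\nu$ increase by $1$ from one node to the next when the type changes, and stay constant when it does not. Then $\nu(x_j)$ is even and $\nu(y_k)$ is odd. By separation, the function
\[
\lambda(z):=z-\nu(z)
\]
is nondecreasing on the nodes. Hence, for nodes $z>z'$ of different types,
\begin{equation}\label{split}
z-z'=r+\ell,\qquad r=\nu(z)-\nu(z')\ge1\text{ odd},\qquad \ell=\lambda(z)-\lambda(z')\ge0 .
\end{equation}

\section{The convex hull of Cauchy matrices with separated nodes}\label{Conv}

Our first aim is to replace the real number $\ell$ in \eqref{split} by a random even integer without changing the mean of $1/(r+\ell)$. This has to be done additively in $\ell$, so that the replacements for different pairs of nodes are consistent.

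\begin{lemma}\label{prob}
There are probability measures $\mu_{a,\ell}$ on $2\Z$, $a>0$, $\ell\ge0$, depending continuously on $a$, such that $\mu_{a,\ell}*\mu_{a,\ell'}=\mu_{a,\ell+\ell'}$ and
\begin{equation}\label{mean}
\int_0^\infty\sum_{k\in2\Z}\frac{\mu_{a,\ell}(\{k\})}{r+k}\;\frac{2\,da}{\pi(1+a^2)}=\frac1{r+\ell}
\qquad\text{for all odd } r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_a(t)=\arsinh(a|\sin t|)$ is even and $\pi$-periodic. On $[0,\pi]$ it is smooth and concave. Two integrations by parts give, for $j\ge1$,
\[
\int_0^\pi\psi_a(t)\cos2jt\,dt=\frac1{4j^2}\int_0^\pi\psi_a''(t)(1-\cos2jt)\,dt\le0 .
\]
Since $\psi_a(0)=0$, we have $\psi_a(t)=\sum_{j\ge1}b_j(1-\cos2jt)$ with summable $b_j\ge0$. Expanding the exponential shows that $e^{-\ell\psi_a}$ has nonnegative Fourier coefficients with sum $1$. It is therefore the characteristic function of a symmetric probability measure $\mu_{a,\ell}$ on $2\Z$. Continuity in $a$ and the convolution property are clear.

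The reciprocal of an odd integer $n$, positive or negative, equals $\frac12\int_0^\pi\sin nt\,dt$. By the symmetry of $\mu_{a,\ell}$,
\begin{equation}\label{inner}
\sum_k\frac{\mu_{a,\ell}(\{k\})}{r+k}=\frac12\int_0^\pi e^{-\ell\psi_a(t)}\sin rt\,dt .
\end{equation}
For fixed $t\in(0,\pi)$ substitute $s=\psi_a(t)$, that is, $a=\sinh s/\sin t$. Then
\[
\frac{2\,da}{\pi(1+a^2)}=\frac2\pi\,\frac{\sin t\cosh s}{\sin^2t+\sinh^2s}\,ds
=\frac4\pi\Bigl(\sum_{n=1,3,5,\dots}e^{-ns}\sin nt\Bigr)ds ,
\]
the last sum being the imaginary part of $1/(2\sinh(s-it))$. We are integrating a bounded function against a finite positive measure, so Fubini's theorem applies. Integrating first over $t$, for fixed $s>0$, leaves only the term $n=r$. The left-hand side of \eqref{mean} thus equals $\int_0^\infty e^{-\ell s}e^{-rs}ds=1/(r+\ell)$.
\end{proof}

\begin{lemma}\label{round}
For every separated pair $(x,y)$ there is a random integral pair $(x',y')$ of the same size such that $C(x,y)=\mathbb E\,C(x',y')$.
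\end{lemma}

\begin{proof}
Choose $a>0$ with density $2/(\pi(1+a^2))$. Given $a$, choose independent even integers $K_1,\dots,K_{q-1}$, where $K_i$ has law $\mu_{a,\lambda(z_{i+1})-\lambda(z_i)}$. Set
\[
h(z_i)=\nu(z_i)+K_1+\dots+K_{i-1},\qquad x_j'=h(x_j),\qquad y_k'=h(y_k).
\]
The pair $(x',y')$ is integral. For $z$ and $z'$ as in \eqref{split} we have $h(z)-h(z')=r+K$, and the conditional law of $K$ given $a$ is $\mu_{a,\ell}$. By \eqref{mean}, the mean of $1/(h(z)-h(z'))$ is $1/(z-z')$.
\end{proof}

The map $h$ need not preserve the order of the nodes, and its range may be widely scattered. The next lemma brings the nodes together.

\begin{lemma}\label{compact}
If $(x,y)$ is integral, then $C(x,y)$ is a convex combination of ladder matrices.
\end{lemma}

\begin{proof}
For an integer $M\ge1$ consider
\[
R(z)=\frac{(z-3)(z-5)\cdots(z-2M-1)}{z\,(z-2)(z-4)\cdots(z-2M-2)} .
\]
The zeros interlace the poles $2,4,\dots,2M+2$, so the residues at these poles are positive. Since $R(z)=O(z^{-2})$ at infinity, the residue at $0$ is minus their sum. Evaluating the partial fraction expansion at the zeros, we find numbers $p_i>0$ with sum $1$ such that
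\begin{equation}\label{slide}
\frac1r=\sum_{i=1}^{M+1}\frac{p_i}{r-2i},\qquad r=3,5,\dots,2M+1 .
\end{equation}

We now use induction on the diameter $D$ of the set of nodes. If $D\le2$, the pair is a ladder. Suppose that $(x,y)$ is not a ladder. Then some integer $b$ between the extreme nodes is not a node. Let $2M+1$ be the largest odd integer not exceeding $D$. For $1\le i\le M+1$, let $(x^i,y^i)$ be the integral pair obtained by subtracting $2i$ from all nodes to the right of $b$.

Differences of nodes on the same side of $b$ do not change. Two nodes of different types on opposite sides of $b$ were at one of the distances $3,5,\dots,2M+1$. Hence \eqref{slide} gives
\[
C(x,y)=\sum_{i=1}^{M+1}p_i\,C(x^i,y^i).
\]

It remains to see that every $(x^i,y^i)$ has diameter less than $D$. Nodes on the same side of $b$ are at most $D-2$ apart. The difference between a node on the right and a node on the left was in $[2,D]$. As $2\le2i\le D+1$, it is now in $[1-D,D-2]$. This closes the induction.
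\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
For any $m,n\ge1$, the convex hull of the matrices $C(x,y)$, taken over all separated pairs $(x,y)\in\R^m\times\R^n$, is a polytope. Its vertices are exactly the $m\times n$ ladder matrices.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the convex hull of the ladder matrices. By Lemma \ref{compact}, the random matrix in Lemma \ref{round} takes its values in the compact convex set $\mathcal P$. So its mean belongs to $\mathcal P$. Since ladders are separated, this proves \eqref{mainin}.

Suppose that a ladder matrix $C(x,y)$ is a convex combination, with positive weights, of ladder matrices $C_i$. All entries lie in $[-1,1]$, so each $C_i$ agrees with $C(x,y)$ at the positions $(j,k)$ with $|x_j-y_k|=1$. These positions are the edges of a connected bipartite graph on all rows and columns. They therefore determine all differences of nodes, and $C_i=C(x,y)$.
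\end{proof}

\begin{corollary}\label{anynorm}
For any two norms $\|\cdot\|'$ and $\|\cdot\|''$ on $m\times n$ matrices, the supremum of
\[
\max_{Y\ne0}\frac{\|C(x,y)\circ Y\|'}{\|Y\|''}
\]
over all separated pairs is attained at a ladder.
\end{corollary}

\begin{proof}
This quantity is a convex function of $C(x,y)$.
\end{proof}

\section{Optimal constants in the generic $\sin\Theta$ and $\sin2\Theta$ estimates}\label{Opt}

For a symmetric norm define
\begin{equation}\label{cPhi}
c_\Phi(m,n)=\max_{C}\,\max_{Y\ne0}\frac{\|C\circ Y\|_\Phi}{\|Y\|_\Phi},\qquad
c_\Phi=\sup_{m,n}c_\Phi(m,n),
\end{equation}
where $C$ runs over the $m\times n$ ladder matrices.

\begin{theorem}\label{sylopt}
Let $A_0$ and $A_1$ be self-adjoint, with spectra at distance $\delta>0$. Then the strong solution of \eqref{syl} satisfies
\[
\delta\,\|X\|_\Phi\le c_\Phi\|Y\|_\Phi .
\]
If $\dim\fH_0=m$ and $\dim\fH_1=n$, then $c_\Phi$ may be replaced by $c_\Phi(m,n)$. Both constants are best possible.
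\end{theorem}

\begin{proof}
By scaling, assume $\delta=1$. For matrices, diagonalize $A_0$ and $A_1$ and use Corollary \ref{anynorm}. Lemma \ref{reduce} extends the bound to operators. The constants cannot be lowered, since $\delta=1$ for every ladder.
\end{proof}

\begin{remark}
For an integral pair, the curve
\begin{equation}\label{curve}
X(t)=e^{itA_0}Xe^{-itA_1},\qquad 0\le t\le\pi,
\end{equation}
joins $X$ to $-X$, stays on a sphere of $\|\cdot\|_\Phi$, and has length $\pi\|Y\|_\Phi$. Its length is at least $2\|X\|_\Phi$, so $c_\Phi\le\pi/2$. The classical bound is thus the comparison of this curve with a diameter.
\end{remark}

Put $\Phi_2(s_1,s_2,\dots)=\Phi(s_1,s_1,s_2,s_2,\dots)$. For the operator norm and the Schatten norms, $\Phi_2$ is a multiple of $\Phi$, and then $c_{\Phi_2}=c_\Phi$.

\begin{theorem}\label{DK}
\textup{(a)} Let $L$ and $B$ be self-adjoint operators. Let $W$ be an isometry that maps $\Dom(B)$ into $\Dom(L)$ and has a bounded residual $R=LW-WB$. If $\Omega$ is a Borel set with $\delta=\dist(\Omega,\spec(B))>0$, then
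\begin{equation}\label{sin}
\delta\,\|\sE_L(\Omega)W\|_\Phi\le c_\Phi\|R\|_\Phi .
\end{equation}

\textup{(b)} Let $A$ be self-adjoint with $\spec(A)=\sigma\cup\Sigma$ as in \eqref{sep}, and let $V$ be bounded and self-adjoint. Let $P=\sE_A(\sigma)$, let $Q$ be an orthogonal projection reducing $A+V$, and put $\Theta=\arcsin|P-Q|$. Then
\begin{equation}\label{sin2}
d\,\|\sin2\Theta\|_\Phi\le2c_{\Phi_2}\|V\|_\Phi .
\end{equation}

For every $\Phi$, the constants in \eqref{sin} and \eqref{sin2} are best possible.
\end{theorem}

\begin{proof}
(a) Let $A_0$ be the part of $L$ in $\Ran\sE_L(\Omega)$ and let $A_1=B$. Then $X=\sE_L(\Omega)W$ is a strong solution of \eqref{syl} with $Y=\sE_L(\Omega)R$, and Theorem \ref{sylopt} gives \eqref{sin}.

(b) The operators $P-Q$ and $P+Q-I$ anticommute, their squares add up to $I$, and their product is $PQ-QP$. Hence $\sin2\Theta=2|PQ-QP|$. With $X=PQ|_{\ker P}$ we have
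\[
PQ-QP=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad\text{so that}\qquad
\|\sin2\Theta\|_\Phi=2\|X\|_{\Phi_2}.
\]
The projection $Q$ leaves $\Dom(A)$ invariant, and on this domain $AQ-QA=K$, where $K=QV-VQ$. Let $A_0$ and $A_1$ be the parts of $A$ in $\Ran P$ and $\ker P$. Then $X$ is a strong solution of \eqref{syl} with $Y=PK|_{\ker P}$. With $J=2P-I$, and since $K^*=-K$,
\[
\|Y\|_{\Phi_2}=\tfrac12\|K-JKJ\|_\Phi\le\|K\|_\Phi
=\tfrac12\|(2Q-I)V-V(2Q-I)\|_\Phi\le\|V\|_\Phi .
\]
Now \eqref{sin2} follows from Theorem \ref{sylopt}.

To prove optimality, take diagonal matrices $A_0$, $A_1$ given by a ladder, any $Y\ne0$, and the solution $X$ of \eqref{syl}. In (a) choose
\[
L=A_0\oplus A_1,\quad B=A_1,\quad \Omega=\spec(A_0),\quad
W=\binom{\varepsilon X}{I}(I+\varepsilon^2X^*X)^{-1/2}.
\]
The norms in \eqref{sin} are $\varepsilon\|X\|_\Phi+O(\varepsilon^2)$ and $\varepsilon\|Y\|_\Phi+O(\varepsilon^2)$. In (b) choose
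\begin{equation}\label{example}
A=A_0\oplus A_1,\qquad \sigma=\spec(A_0),\qquad
V=\varepsilon\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},
\end{equation}
and let $Q=P+O(\varepsilon)$ be the perturbed spectral projection. Then $PK|_{\ker P}=\varepsilon Y+O(\varepsilon^2)$. So $\|\sin2\Theta\|_\Phi/\|V\|_\Phi$ tends to $2\|X\|_{\Phi_2}/\|Y\|_{\Phi_2}$ as $\varepsilon\downarrow0$. In both cases it remains to take the supremum in \eqref{cPhi}.
\end{proof}

\begin{remark}\label{transfer}
The proof of (b) shows that any constant admissible in \eqref{sylin}, for all symmetric norms and all spectra contained in $\sigma$ and $\Sigma$, is admissible in \eqref{s2in}.
\end{remark}

For the Schatten norms the optimal constant, denoted by $c_p$, has a geometric description. The \emph{girth} of a normed space is twice the infimum of the lengths of curves on its unit sphere that join a point to its antipode \cite{Sch}. Let $\gamma_p$ be the girth of $\fS_p(\ell^2)$.

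\begin{theorem}\label{girth}
For $1\le p<\infty$ one has $c_p=2\pi/\gamma_p$.
\end{theorem}

\begin{proof}
For a ladder, the curve \eqref{curve} gives $\pi\|Y\|_p\ge\frac12\gamma_p\|X\|_p$. Hence $c_p\le2\pi/\gamma_p$.

Conversely, take a curve of finite length $\Lambda$ on the unit sphere that joins two antipodal points. Parametrize it with constant speed as $F(t)$, $0\le t\le\pi$, and extend it by $F(t+\pi)=-F(t)$. Taking a Fej\'er mean and compressing by a projection of finite rank do not increase the Lipschitz constant $\Lambda/\pi$. Both operations can be made to approximate $F$ uniformly. So, for any $\varepsilon>0$, there is a matrix trigonometric polynomial $G(t)=\sum_rG_re^{irt}$, with odd frequencies only, such that
\[
\|G(t)\|_p\ge1-\varepsilon,\qquad\|G'(t)\|_p\le\Lambda/\pi\qquad\text{for all }t.
\]

Let $x_j=2j$ and $y_k=2k-1$ for $1\le j,k\le n$, each node being repeated as often as the size of $G$. The block matrices
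\[
X_n=[G_{x_j-y_k}],\qquad Y_n=[(x_j-y_k)G_{x_j-y_k}]
\]
satisfy \eqref{syl} for this ladder. They are banded block Toeplitz matrices. By changing a bounded number of corner blocks we turn them into block circulants. These are unitarily equivalent to the direct sums of the values of $e^{-it}G(t)$ and $-ie^{-it}G'(t)$, respectively, at $t=\pi j/n$, $1\le j\le n$. Therefore
\[
\|X_n\|_p\ge(1-\varepsilon)n^{1/p}-O(1),\qquad
\|Y_n\|_p\le\frac\Lambda\pi\,n^{1/p}+O(1).
\]
It follows that $c_p\ge\pi/\Lambda$. Taking the infimum over $\Lambda$ finishes the proof.
\end{proof}

\section{Explicit bounds for finitely many eigenvalues or gaps}\label{Expl}

Let $\|C\|_{\rm S}=\max_{\|Y\|=1}\|C\circ Y\|$ be the Schur multiplier norm. It is known that $\|C\|_{\rm S}\le1$ if and only if $C_{jk}=\langle a_j,b_k\rangle$ for some vectors of norm at most one in a Hilbert space \cite[Chapter 8]{Pa}. In particular, repeating rows or columns does not change $\|C\|_{\rm S}$, and deleting them does not increase it.

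Denote by $\kappa_m$ the best constant in \eqref{sylin} for the operator norm, under the sole restriction that $\spec(A_0)$ has at most $m$ points. The multiplicities and the operator $A_1$ are arbitrary. Recall that $g_m$ is defined in \eqref{chain}.

\begin{theorem}\label{points}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] $\kappa_m=\|H_m\|_{\rm S}$, where $H_m=\bigl[\frac1{2j-2k+1}\bigr]$, $1\le j\le m$, $1\le k\le m+1$.
\item[(b)] If $\spec(A_0)$ has at most $m$ points, then \eqref{sylin} holds with $c=g_m$ for every symmetric norm.
\item[(c)] For $m\le3$ one has $\kappa_m=g_m$, that is,
\[
\kappa_1=1,\qquad\kappa_2=\sqrt{3/2},\qquad\kappa_3=\frac{8+5\sqrt{10}}{18}.
\]
\item[(d)] The inequalities \eqref{chain} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} and scaling, it suffices to consider matrices with separated spectra. We apply Theorem \ref{main} to the distinct eigenvalues and restore the multiplicities afterwards. This reduces the upper bounds to ladders with at most $m$ distinct even nodes.

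(a) Such a ladder has at most $m+1$ distinct odd nodes. After removing repetitions and reordering, its matrix is a submatrix of $H_m$. The matrix $H_m$ itself comes from such a ladder.

(b) For these ladders $|x_j-y_k|\le2m-1$. Write $u_k=\cos t_k$ with $0<t_1<\dots<t_m<\pi$, and put $\omega_k=w_k/(2\sin t_k)$, so that $g_m=\sum\omega_k$. For odd $r$ with $|r|\le2m-1$, the function $\sin rt/\sin t$ is a polynomial in $\cos t$ of degree at most $2m-2$. Gauss quadrature is exact for it, whence
\[
\frac1r=\frac12\int_0^\pi\sin rt\,dt=\sum_k\omega_k\sin rt_k=-i\sum_k\omega_ke^{irt_k}.
\]
In the last step the cosines cancel by the symmetry $t_k\leftrightarrow\pi-t_k$. Thus
\begin{equation}\label{gauss}
X=-i\sum_{k=1}^m\omega_k\,e^{it_kA_0}Ye^{-it_kA_1},
\end{equation}
and $\|X\|_\Phi\le g_m\|Y\|_\Phi$.

(c) The case $m=1$ is trivial. For $m=2$ the Gauss nodes are $\pm1/\sqrt3$, with weights $1$. For $m=3$ they are $0$ and $\pm\sqrt{3/5}$, with weights $8/9$ and $5/9$. This gives the stated values of $g_m$.

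In both cases the set $\mathcal T$ of all differences $t_k-t_l$ has $2m-1$ elements. The polynomial $\Pi(z)=\prod_{\tau\in\mathcal T}(z-e^{i\tau})$ equals, respectively,
\[
(z-1)\bigl(z^2-\tfrac23z+1\bigr),\qquad
(z-1)\Bigl(z^4-(\alpha-\tfrac25)(z^3+z)+(2-\tfrac25\alpha)z^2+1\Bigr),
\]
where $\alpha=2\sqrt{2/5}$. Its coefficients alternate in sign: $\Pi(z)=\sum_{j=0}^{2m-1}(-1)^{j+1}a_jz^j$ with $a_j>0$. Take
\[
A_0=\diag(0,2,\dots,2m-2),\qquad A_1=\diag(1,3,\dots,2m-1),
\]
and let $\xi=(\sqrt{a_j})_{j\text{ even}}$ and $\eta=(\sqrt{a_j})_{j\text{ odd}}$. The equalities $\Pi(e^{i\tau})=0$ say that the systems $\{e^{-it_kA_0}\xi\}_k$ and $\{e^{-it_kA_1}\eta\}_k$ have the same Gram matrix. In particular, $\|\xi\|=\|\eta\|$, and there is a partial isometry $Y$ with $Ye^{-it_kA_1}\eta=e^{-it_kA_0}\xi$ for all $k$. By \eqref{gauss}, $X\eta=-ig_m\xi$. Hence $\kappa_m\ge g_m$.

(d) The middle inequality in \eqref{chain} follows from (b). For the right one, let $\mathsf P_m$ be the Legendre polynomial and $\varphi(t)=\sqrt{\sin t}\,\mathsf P_m(\cos t)$. We use the classical formulas \cite{Sz}
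\[
w_k=\frac2{(1-u_k^2)\mathsf P_m'(u_k)^2},\qquad
\varphi''+U\varphi=0,\qquad U(t)=\bigl(m+\tfrac12\bigr)^2+\frac1{4\sin^2t}.
\]
The first gives $\omega_k=\varphi'(t_k)^{-2}$. The function $\varphi'^2+U\varphi^2$ has derivative $U'\varphi^2$, so it is smallest at $t=\pi/2$. There it equals
\[
e_m=\mathsf P_m'(0)^2+\bigl(m^2+m+\tfrac12\bigr)\mathsf P_m(0)^2 .
\]
Consequently $g_m\le m/e_m$. For even $m$ we have $\mathsf P_m'(0)=0$ and $|\mathsf P_m(0)|=2^{-m}\binom m{m/2}$. For odd $m$ we have $\mathsf P_m(0)=0$ and $|\mathsf P_m'(0)|=m|\mathsf P_{m-1}(0)|$. Hence $\beta_m=e_m/(2m+1)$ tends to $1/\pi$ by Stirling's formula, and
\[
1-\frac{\beta_{m+2}}{\beta_m}=
\begin{cases}
\dfrac1{(m+1)^2(2m+5)},& m\text{ odd},\\[3mm]
\dfrac{2m^2+6m+7}{(m+2)^2(2m^2+2m+1)(2m+5)},& m\text{ even}.
\end{cases}
\]
So $\beta_m$ decreases to its limit along each parity class. This gives $\beta_m>1/\pi$ and $g_m<\pi m/(2m+1)$.

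For the left inequality, take the ladder with simple nodes $1,2,\dots,2m$ and $Y=\frac2\pi C(x,y)$. This is a submatrix of the Laurent matrix with symbol $i\operatorname{sign}(\sin t)$, so $\|Y\|\le1$. The solution is $X=\frac2\pi[(x_j-y_k)^{-2}]$. Let $f\in\ell^2(\Z)$ be the unit vector proportional to $\sin\frac{\pi j}{2m+1}$ for $1\le j\le2m$ and equal to zero elsewhere. Put $\rho_r=\sum_jf_jf_{j+r}\ge0$. Then $\rho_1=\cos\frac\pi{2m+1}$. The triangle inequality for the shifts of $f$ gives $1-\rho_r\le r^2(1-\rho_1)$. With $b=\sqrt2(2m+1)/\pi$ we obtain
\[
\frac{1-\rho_r}{r^2}\le\min\Bigl\{\frac1{r^2},\frac1{b^2}\Bigr\}\le\frac2{r^2+b^2}.
\]
Evaluate the quadratic form of $\bigl(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\bigr)$ at $f$. With sums over odd $r\ge1$, this yields
\[
\|X\|\ge\frac4\pi\sum_r\frac{\rho_r}{r^2}
\ge\frac\pi2-\frac8\pi\sum_r\frac1{r^2+b^2}
=\frac\pi2-\frac2b\tanh\frac{\pi b}2
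\ge\frac\pi2-\frac{\sqrt2\,\pi}{2m+1}.\qedhere
\]
\end{proof}

The splitting \eqref{split} also applies to continuous spectra that interlace finitely many times.

\begin{theorem}\label{bands}
Suppose that $\spec(A_0)$ is contained in the union of $m$ gaps of $\spec(A_1)$. Then \eqref{sylin} holds for every symmetric norm with
\begin{equation}\label{bandc}
c=\frac\pi2-\frac2{\pi(2m+1)} .
\end{equation}
For $m=2$ it holds with $c=\sqrt{3/2}$, and for the operator norm this value is sharp.
\end{theorem}

\begin{proof}
Again it suffices to treat matrices with separated spectra. The function $\nu$ takes at most $m$ even values, so $r\le2m-1$ in \eqref{split}. Suppose that we have finitely many real numbers $\tau_k$ and continuous positive definite functions $f_k$ on $\R$ such that
\begin{equation}\label{pd}
\frac1{r+\ell}=-i\sum_ke^{ir\tau_k}f_k(\ell),\qquad r=1,3,\dots,2m-1,\quad\ell\ge0 .
\end{equation}
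By conjugation, \eqref{pd} also holds with $(r,\ell)$ replaced by $(-r,-\ell)$. Bochner's theorem gives $f_k(\ell)=\int e^{i\ell v}d\mu_k(v)$ with positive measures $\mu_k$. Put $U_{k,v}(z)=e^{i(\tau_k\nu(z)+v\lambda(z))}$. Then
\[
X=-i\sum_k\int U_{k,v}(A_0)\,Y\,U_{k,v}(A_1)^*\,d\mu_k(v),
\]
and \eqref{sylin} holds with $c=\sum_kf_k(0)$.

For general $m$, take $\tau_k=k\pi/(2m+1)$, $1\le k\le2m$, and
\[
f_k(\ell)=\frac2{2m+1}\sum_r\frac{\sin r\tau_k}{r+|\ell|}
=\frac2{2m+1}\int_0^\infty e^{-s|\ell|}\sum_re^{-rs}\sin r\tau_k\,ds ,
\]
where $r$ runs over $1,3,\dots,2m-1$. Since $\sum_{j=1}^J\sin(2j-1)\tau=\sin^2(J\tau)/\sin\tau\ge0$ for $0<\tau<\pi$, summation by parts shows that the sum under the integral is nonnegative. So $f_k$ is positive definite. Identity \eqref{pd} follows from $f_k=f_{2m+1-k}$ and the orthogonality of the discrete sine system. Finally,
\[
\sum_kf_k(0)=\frac2{2m+1}\sum_r\frac1r\cot\frac{r\pi}{4m+2}
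<\frac4\pi\sum_r\frac1{r^2}<\frac\pi2-\frac2{\pi(2m+1)} .
\]

For $m=2$, take the Gauss angles $\tau_1=\arccos(1/\sqrt3)$ and $\tau_2=\pi-\tau_1$. Let $f_1=\frac12g_2F$ and $f_2=\overline{f_1}$, where
\[
F(\ell)=\frac5{6(1+|\ell|)}+\frac1{2(3+|\ell|)}
-\frac{i\sqrt2\,\ell}6\Bigl(\frac1{1+|\ell|}-\frac1{3+|\ell|}\Bigr).
\]
The right-hand side of \eqref{pd} is then $\operatorname{Im}(g_2e^{ir\tau_1}F(\ell))$. Since
\[
g_2e^{i\tau_1}=\frac1{\sqrt2}+i,\qquad g_2e^{3i\tau_1}=\frac13\Bigl(-\frac5{\sqrt2}+i\Bigr),
\]
substitution confirms \eqref{pd} for $r=1$ and $r=3$.

Let $p_s(v)=s/(\pi(s^2+v^2))$, so that $\int e^{i\ell v}p_s(v)dv=e^{-s|\ell|}$. Then $F(\ell)=\int e^{i\ell v}\phi(v)dv$, where
\[
\phi(v)=\int_0^\infty\Bigl[\bigl(\tfrac56e^{-s}+\tfrac12e^{-3s}\bigr)p_s(v)
+\tfrac{\sqrt2}6\bigl(e^{-s}-e^{-3s}\bigr)p_s'(v)\Bigr]ds .
\]
The integrand is nonnegative, because $|p_s'|\le p_s/s$, $0\le e^{-s}-e^{-3s}\le2se^{-s}$, and $\frac{\sqrt2}3<\frac56$. Thus $f_1$ and $f_2$ are positive definite, and $f_1(0)+f_2(0)=g_2=\sqrt{3/2}$. Sharpness follows from Theorem \ref{points}(c).
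\end{proof}

\begin{remark}
A set of $m$ points lies in at most $m$ gaps. By \eqref{chain}, the order $1/m$ of the gain over $\pi/2$ in \eqref{bandc} therefore cannot be improved.
\end{remark}

\begin{corollary}
Assume the hypotheses of Theorem \textup{\ref{DK}(b)}. If $\sigma$ has at most $m$ points, then \eqref{s2in} holds with $c=g_m$. If $\sigma$ lies in $m$ gaps of $\Sigma$, it holds with the constant \eqref{bandc}. If $\sigma$ lies in two gaps of $\Sigma$, then
\[
d\,\|\sin2\Theta\|_\Phi\le\sqrt6\,\|V\|_\Phi ,
\]
and for the operator norm the constant $\sqrt6$ is sharp.
\end{corollary}

\begin{proof}
Combine Theorems \ref{points} and \ref{bands} with Remark \ref{transfer}. For sharpness, insert the matrices from the proof of Theorem \ref{points}(c), with $m=2$, into \eqref{example}.
\end{proof}

\section{The quantum harmonic oscillator as a worst case}\label{Osc}

Let $A=-\frac12\Delta+\frac12|x|^2$ on $L_2(\R^N)$. Its eigenvalues are $n+N/2$, $n\ge0$, with multiplicities $\binom{N+n-1}n$. Let $\sigma$ consist of the eigenvalues with even $n$, and $\Sigma$ of those with odd $n$. Then $d=1$, and the two spectral subspaces are the spaces of even and of odd functions. In \cite[Section 6]{AM} this splitting serves as an illustration of the general bounds. It turns out to determine the general $\sin2\Theta$ bound.

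\begin{theorem}
Let $N\ge2$ and let $\|\cdot\|_\Phi$ be any symmetric norm. Suppose that \eqref{s2in} holds with some constant $c$ for the even--odd splitting of the oscillator, for all sufficiently small self-adjoint $V$ of finite rank that interchange even and odd functions, with $Q$ the perturbed spectral projection. Then \eqref{s2in} holds with the same $c$ for all $A$, $\sigma$, $V$, and $Q$ as in Theorem \textup{\ref{DK}(b)}. For the operator norm this is also true when $N=1$.
\end{theorem}

\begin{proof}
For $N\ge2$ the multiplicities tend to infinity. Take any ladder and shift its nodes by $2k+N/2$, with a large integer $k$. The resulting matrix $A_0\oplus A_1$ is unitarily equivalent to a part of the oscillator, with $A_0$ acting on even functions and $A_1$ on odd ones. Extend the perturbation \eqref{example} by zero to all of $L_2(\R^N)$. The computation following \eqref{example} gives $c\ge c_{\Phi_2}$, and Theorem \ref{DK}(b) applies.

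For $N=1$ the same argument works for ladders without repeated nodes. These suffice for the operator norm, since repetitions do not change $\|C\|_{\rm S}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Albeverio and A. K. Motovilov, \emph{Sharpening the norm bound in the subspace perturbation theory}, Complex Anal. Oper. Theory \textbf{7} (2013), 1389--1416; arXiv:1112.0149.

\bibitem{BM} A. V. Baranov and A. K. Motovilov, \emph{The a priori $\tan\Theta$ Theorem and other estimates in the subspace perturbation theory}, arXiv:2612.03563.

\bibitem{BDM} R. Bhatia, C. Davis, and A. McIntosh, \emph{Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{M92} R. McEachin, \emph{A sharp estimate in an operator inequality}, Proc. Amer. Math. Soc. \textbf{115} (1992), 161--165.

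\bibitem{M93} R. McEachin, \emph{Closing the gap in a subspace perturbation bound}, Linear Algebra Appl. \textbf{180} (1993), 7--15.

\bibitem{M94} R. McEachin, \emph{Analyzing specific cases of an operator inequality}, Linear Algebra Appl. \textbf{208/209} (1994), 343--365.

\bibitem{Pa} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Sch} J. J. Sch\"affer, \emph{Geometry of Spheres in Normed Spaces}, Marcel Dekker, 1976.

\bibitem{S14} A. Seelmann, \emph{Notes on the $\sin2\Theta$ theorem}, Integral Equations Operator Theory \textbf{79} (2014), 579--597; arXiv:1310.2036.

\bibitem{S18} A. Seelmann, \emph{On an estimate in the subspace perturbation problem}, J. Anal. Math. \textbf{135} (2018), 313--343; arXiv:1310.4360.

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{SN} B. Sz.-Nagy, \emph{\"Uber die Ungleichung von H. Bohr}, Math. Nachr. \textbf{9} (1953), 255--259.

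\end{thebibliography}

\end{document}
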